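\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\dx}{\mathrm{d}x}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bT}{\mathbb{T}}

\begin{document}

\title[Moments of Elliptic Integrals in Every Degree]{Moments of Products of Elliptic Integrals in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan proved that the odd moments of $K^2$, $KE$ and $E^2$ lie in $\Q+\Q\zeta(3)$. We extend this to odd and even moments of products of any number of the integrals $K,E,K',E'$. Their rational span is identified exactly, in terms of powers of $\pi$, zeta and beta values, and periods and quasi-periods of cusp forms of level dividing $8$. We bound its dimension explicitly, and show that every bound is attained if the period conjecture holds. Unconditionally, the odd moments of threefold products are all transcendental and span a space of dimension four.
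\end{abstract}

\maketitle

\noindent{\footnotesize {\bf 2020 AMS Classification Numbers}: Primary 33C75; Secondary 11F67, 11J91, 33E05.}

\section{Motivation and approach}

Our subject is the following family of integrals.

\begin{dfn}
Let
\[
K(x)=\frac{\pi}2\,{}_2F_1\left({{\frac12,\frac12}\atop{1}}\bigg|x^2\right),\qquad
E(x)=\frac{\pi}2\,{}_2F_1\left({{-\frac12,\frac12}\atop{1}}\bigg|x^2\right),
\]
and let $K',E'$ be their values at $x'=\sqrt{1-x^2}$. A \emph{product of degree $d$} is a monomial of degree $d$ in $K,E,K',E'$. Its \emph{$n$th moment}, for an integer $n\ge0$, is its integral against $x^n$ over $(0,1)$. The moment is \emph{odd} or \emph{even} according as $n$ is.
\end{dfn}

Wan \cite[Theorem 3]{wan} showed that the odd moments of $K^2$, $KE$, $E^2$, and of their complementary versions, belong to $\Q+\Q\zeta(3)$. He also proved many of the linear relations that Bailey and Borwein \cite{combat} had found numerically for $d\le6$ and $n\le5$.

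In higher degree, particular integrals have since been evaluated. Zhou \cite{zhou} and Rogers, Wan and Zucker \cite{rwz} proved Wan's conjecture
\begin{equation}\label{k3}
\int_0^1K'^3\,\dx=\frac{10}3\int_0^1K^3\,\dx=5\int_0^1xK^3\,\dx=\frac{\Gamma(1/4)^8}{128\pi^2},
\end{equation}
and more cubic integrals appear in \cite{campbell,cantarini}. For each even $d$, Wan and Zucker \cite{wz} found one combination of odd moments of $K^d$ equal to $\zeta(d+1)$. For odd $d$ they found integrals equal to Gamma values. Bao \cite{bao} has explained several relations in degrees two and three by period polynomials. As far as we know, the span of all the moments has not been determined for any $d\ge3$.

We determine it for every $d$. Spans are taken over $\Q$ unless stated otherwise. Let $\beta$ be the Dirichlet beta function, and put
\[
Z_{d+1}=\sum_{l=0}^\infty\frac{(-1)^{ld}}{(2l+1)^{d+1}}=
\begin{cases}(1-2^{-d-1})\zeta(d+1),& d\text{ even},\\ \beta(d+1),& d\text{ odd}.\end{cases}
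\]
Theorem \ref{pure} writes each moment of $K^{d-b}E^b$ as an explicit multiple of $Z_{d+1}$, plus a rational number, plus periods and quasi-periods of cusp forms of weight $d+2$. For odd moments these forms have level $4$. There is no cusp form of weight $4$ and level $4$, which gives Wan's theorem. Theorem \ref{all} treats all products, with any bound on $n$. For instance, the $504$ moments with $d=6$, $n\le5$ span a space of dimension at most $34$. Theorem \ref{cubic} gives closed forms in degree three. These results are unconditional. Theorem \ref{sharp} says that there are no further linear relations, and it assumes the period conjecture.

The proofs use five tools:
\begin{enumerate}
\item Legendre's relation and integration by parts remove $E$ and $E'$, as in many examples in \cite{wan} (Section \ref{parts}).
\item The nome turns moments into Mellin transforms of modular forms, as in \cite{rwz,wz}. To reach all $n$ we allow poles at cusps (Section \ref{modular}).
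\item A Fourier series splits off the zeta or beta value (Section \ref{fs}).
\item Hecke operators give the relations that integration by parts misses (Section \ref{hecke}).
\item Galois representations show that, under the period conjecture, nothing else is missed (Section \ref{last}).
\end{enumerate}

\section{Legendre's relation and integration by parts}\label{parts}

Fix $d\ge1$. The pairs $(K,E)$ and $(K',K'-E')$ both solve
\begin{equation}\label{ode}
\frac{\dd X}{\dx}=\frac{Y-(1-x^2)X}{x(1-x^2)},\qquad \frac{\dd Y}{\dx}=\frac{Y-X}{x}.
\end{equation}
Hence so do $X=K+tK'$, $Y=E+t(K'-E')$. With this choice define $\mu^{(d)}_j(n,b)$, for $0\le j,b\le d$, by
\[
\int_0^1x^nX^{d-b}Y^b\,\dx=\sum_{j=0}^d\binom dj\mu^{(d)}_j(n,b)\,t^j .
\]
We also put $\mu_0^{(0)}(n,0)=1/(n+1)$.

\begin{lem}\label{leg}
The $n$th moments of the products of degree $d$ with $j$ complementary factors span the same space as the numbers
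\[
\pi^h\mu^{(d-2h)}_{j-h}(n,b),\qquad 0\le h\le\min(j,d-j),\quad 0\le b\le d-2h .
\]
\end{lem}

\begin{proof}
This is the Clebsch--Gordan decomposition. Let $V_{p,j}$ be the space of polynomials homogeneous of degree $p=d-j$ in $X_0,Y_0$ and of degree $j$ in $X_1,Y_1$. Setting $(X_1,Y_1)=(X_0,Y_0)$ sends the coefficient of $t^j$ in $(X_0+tX_1)^{d-b}(Y_0+tY_1)^b$ to $\binom djX_0^{d-b}Y_0^b$. By counting dimensions, the kernel of this substitution is $(X_0Y_1-X_1Y_0)V_{p-1,j-1}$, and those $d+1$ coefficients span a complement. At $(X_0,Y_0,X_1,Y_1)=(K,E,K',K'-E')$, Legendre's relation gives $X_0Y_1-X_1Y_0=-\pi/2$. Now use induction.
\end{proof}

Near $x=\infty$, the system (\ref{ode}) has the single-valued solution
\[
K_\infty=\frac1x\,{}_2F_1\left({{\frac12,\frac12}\atop{1}}\bigg|\frac1{x^2}\right),\qquad
E_\infty=\frac1{2x}\,{}_2F_1\left({{\frac12,\frac12}\atop{2}}\bigg|\frac1{x^2}\right).
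\]
Write $[x^{-1}]$ for the coefficient of $x^{-1}$. For $r\in\Q[x]$ put
\begin{gather*}
I_j(r)=\int_0^1r(x)K^{d-j}K'^j\,\dx,\\
\rho(r)=[x^{-1}]\,r(x)K_\infty^d,\qquad \rho(n,b)=[x^{-1}]\,x^nK_\infty^{d-b}E_\infty^b .
\end{gather*}
The rational number $\rho(n,b)$ is positive if $n-d+1$ is even and non-negative, and is zero otherwise.

\begin{lem}\label{red}
There is $r_{n,b}\in\Q[x]$, with the same parity as $n$, such that
\[
\mu^{(d)}_j(n,b)=I_j(r_{n,b})\quad(0\le j\le d),\qquad \rho(n,b)=\rho(r_{n,b}).
\]
Its degree is exactly $n+2b$, unless $b\ge1$ and $n+2b=d-1$.
\end{lem}

\begin{proof}
Write $[n,b]=x^nX^{d-b}Y^b$ and $m=n+2b+3-d$. For any solution of (\ref{ode}),
\begin{align*}
\frac{\dd}{\dx}\bigl(x(1-x^2)[n,b]\bigr)={}&(d-b)[n,b+1]-m[n+2,b]+(m-2)[n,b]\\
&+b[n+2,b-1]-b[n,b-1].
\end{align*}
For $X=K+tK'$ the left side integrates to zero over $(0,1)$. For $X=K_\infty$ it has no term in $x^{-1}$. Starting from $r_{n,0}=x^n$, we may therefore solve for $[n,b+1]$ recursively. By induction $\deg r_{n,b}\le n+2b$, and the coefficient of $x^{n+2b}$ is $(n+2b+1-d)^b(d-b)!/d!$.
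\end{proof}

\section{Modular parametrization}\label{modular}

\subsection{Moments as Mellin transforms}

Put $q=e^{2\pi iz}$ and $D=q\,\dd/\dd q$. For $N\in\{4,8\}$ let $\Gamma_N=\Gamma_0(N)\cap\Gamma_1(4)$. A form of weight $k$ on $\Gamma_N$ is a form on $\Gamma_0(N)$ with character $\chi_{-4}^k$. Set
\[
\vartheta=\Bigl(\sum_{l\in\mathbb Z}q^{2l^2}\Bigr)^2,\qquad
x=\frac1\vartheta\Bigl(\sum_{l\in\mathbb Z}q^{2(l+1/2)^2}\Bigr)^2=4q-16q^3+\cdots .
\]
We use the following classical facts (see \cite{agm} for the theta identities). The function $x$ is a Hauptmodul for $\Gamma_8$, with values $0,1,-1,\infty$ at the cusps $\infty,0,\frac12,\frac14$. The form $\vartheta$ has weight one on $\Gamma_8$, and its only zero is a simple one at $\frac14$. On the line $z=iy$,
\begin{equation}\label{jac}
K=\frac\pi2\vartheta,\qquad K'=4yK,\qquad Dx=x(1-x^2)\vartheta^2 .
\end{equation}
Both $x$ and $4y\vartheta$ are power series over $\Q$ in the complementary nome $q'=e^{-\pi/(4y)}$.

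A form is \emph{weakly holomorphic} if its only singularities are poles at cusps. Such forms of weight $d+2$ on $\Gamma_8$ with rational $q$-expansion are exactly
\[
f_r=x(1-x^2)\,r(x)\,\vartheta^{d+2},\qquad r\in\Q[x,(x-x^3)^{-1}].
\]
Here $r$ is a polynomial if and only if $f_r$ vanishes at $\infty$, $0$ and $\frac12$. In that case $f_r$ has order $d-1-\deg r$ at $\frac14$, and (\ref{jac}) gives
\begin{equation}\label{mellin}
I_j(r)=2^{2j+1-d}\pi^{d+1}\int_0^\infty f_r(iy)\,y^j\,\dd y .
\end{equation}

The constant term of $f_r$ at $\frac14$ is a non-zero multiple of $\rho(r)$. Indeed, take $\gamma\in\mathrm{SL}_2(\mathbb Z)$ with $\gamma\infty=\frac14$. With $x=x(\gamma z)$ we have $2\pi i(f_r|\gamma)\,\dd z=r(x)(\vartheta|\gamma)^d\,\dx$. The function $\vartheta|\gamma$ is a linear combination of $K$ and $K'$ which is single-valued near $x=\infty$, so it is a multiple of $K_\infty$. Now take residues.

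The shift $z\mapsto z+\frac12$ fixes $\vartheta$ and changes the sign of $x$. So $r$ is even exactly when $f_r$ contains only odd powers of $q$, and $r$ is odd exactly when $f_r(z/2)$ is a form on $\Gamma_4$.

It follows that the spaces $S_{d+2}(\Gamma_8)$ and $S_{d+2}(\Gamma_4)$ of cusp forms have dimensions $d-1$ and $\lfloor(d-1)/2\rfloor$. At level $2$ the dimension is $\lfloor(d-2)/4\rfloor$ for even $d$, and $0$ for odd $d$. Let $\nu_N$ be the dimension at level $N$ minus that at level $N/2$, which is the number of newforms of level dividing $N$. Then
\begin{equation}\label{nu}
\nu_8=\lfloor d/2\rfloor,\qquad
\nu_4=\begin{cases}\lfloor d/4\rfloor,& d\text{ even},\\ (d-1)/2,& d\text{ odd}.\end{cases}
\end{equation}

\subsection{Periods and quasi-periods}

Consider weakly holomorphic forms on $\Gamma_N$ with rational $q$-expansion. Let $\cG_N$ be the space of those of weight $-d$. Let $\cS_N$ be the space of those of weight $d+2$ whose constant term at every cusp is zero. Bol's identity $D^{d+1}(G|\gamma)=(D^{d+1}G)|\gamma$ allows us to define
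\[
H_N=\cS_N/D^{d+1}\cG_N .
\]

Let $\bM_N$ be the space of rational modular symbols of weight $d+2$ for $\Gamma_N$. It is spanned by the symbols $P\{\alpha,\alpha'\}$, where $P\in\Q[z]$ has degree at most $d$ and $\alpha,\alpha'\in\mathbb P^1(\Q)$. Let $\bS_N$ be the kernel of the boundary map. Let $\bS_N^\pm$ be its eigenspaces under the involution $P(z)\{\alpha,\alpha'\}\mapsto P(-z)\{-\alpha,-\alpha'\}$. We need three standard facts, due to Eichler, Shimura, Manin, Drinfeld and Shokurov (see \cite{merel} and \cite[Chapter 8]{stein}).
\begin{itemize}
\item[(M1)] The commutative algebra $\bT=\Q[T_2,T_3,\dots]$ of Hecke operators acts on $\bM_N$. It commutes with the involution, and its action is adjoint under integration to its action on forms.
\item[(M2)] For each sign, integration pairs $\bS_N^\pm\otimes\CC$ perfectly with $S_{d+2}(\Gamma_N)$.
\item[(M3)] For a prime $p\equiv1\bmod N$, the operator $T_p-1-p^{d+1}$ maps $\bM_N$ into $\bS_N$.
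\end{itemize}

Integration extends to $f\in\cS_N\otimes\CC$ as follows. Move a cusp $\alpha$ to $\infty$ by an element of $\mathrm{GL}_2^+(\Q)$. Since $f$ has no constant terms, $fP\,\dd z$ then has a unique primitive of the form $\sum_{\lambda\ne0}P_\lambda(z)e^{2\pi i\lambda z}$, with polynomials $P_\lambda$. Moving back gives a primitive $F^P_\alpha$ which does not depend on the chosen element. Put
\[
\langle P\{\alpha,\alpha'\},f\rangle=F_\alpha^P-F_{\alpha'}^P\in\CC .
\]
This equals $\int_\alpha^{\alpha'}fP\,\dd z$ when $f$ vanishes at both cusps. It obeys the change of variables formula for $\mathrm{GL}_2^+(\Q)$. Hence it is well defined on $\bM_N$, and the adjointness in (M1) still holds.

\begin{dfn}
Let $C_d^+(N)$ be the span of the numbers $i\pi^{d+1}\langle\sigma,f\rangle$ with $\sigma\in\bS_N^+$, $f\in\cS_N$. Let $C_d^-(N)$ be the span of the numbers $\pi^{d+1}\langle\sigma,f\rangle$ with $\sigma\in\bS_N^-$, $f\in\cS_N$. Put $C_d(N)=C_d^+(N)+C_d^-(N)$ and $C_0(N)=0$.
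\end{dfn}

Cusp forms $f$ give the classical periods, and forms with poles give the quasi-periods of \cite{bksz,bh}. The latter have also been observed among Bessel moments \cite{ab}.

With $\sigma_j=z^j\{0,\infty\}$, define
\[
J_j(f)=2^{2j+1-d}\pi^{d+1}i^{-j-1}\langle\sigma_j,f\rangle .
\]
If $r\in\Q[x]$ and $\rho(r)=0$, then $f_r\in\cS_8$ and $I_j(r)=J_j(f_r)$ by (\ref{mellin}). A change of variables gives
\begin{equation}\label{scale}
J_j(f(2z))=2^{-j-1}J_j(f).
\end{equation}
The first part of the next lemma is known from Eichler--Shimura theory for forms with poles (compare \cite{bksz,bgko,bh}). We prove it together with the boundary terms that we need.

\begin{lem}\label{exact}
The pairing induces an injection of $H_N\otimes\CC$ into $\operatorname{Hom}(\bS_N,\CC)$. For $G\in\cG_N$, let $c_\infty(G)$ be the constant term of $G$ in $q$, and $c_0(G)$ that of $(4y)^{-d}G(iy)$ in $q'$. Both are rational, and
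\[
J_j(D^{d+1}G)=\begin{cases}(-1)^dd!\,c_0(G),& j=0,\\ 0,&0<j<d,\\ -d!\,c_\infty(G),& j=d.\end{cases}
\]
\end{lem}

\begin{proof}
The function $B(G,P)=\sum_{l=0}^d(-1)^lP^{(l)}G^{(d-l)}$ is a primitive of $PG^{(d+1)}$. It is a Rankin--Cohen bracket, so $B(G|\gamma,P|\gamma)=B(G,P)\circ\gamma$ for the weight $-d$ action of $\mathrm{SL}_2(\mathbb Z)$. For $\alpha=\gamma\infty$ put $\phi_\alpha(P)=B(c,P|\gamma)$, where $c$ is the constant term of $G|\gamma$. For $f=G^{(d+1)}$ we then have $F^P_\alpha=B(G,P)-\phi_\alpha(P)$, and so
\begin{equation}\label{bdry}
\langle P\{\alpha,\alpha'\},f\rangle=\phi_{\alpha'}(P)-\phi_\alpha(P).
\end{equation}
This factors through the boundary map, so it vanishes on $\bS_N$. Moreover,
\[
\phi_\infty(z^j)=c_\infty(G)B(1,z^j),\qquad \phi_0(z^j)=(-4i)^dc_0(G)B(z^d,z^j).
\]
Here $B(1,z^j)$ is $(-1)^dd!$ for $j=d$, and $B(z^d,z^j)$ is $d!$ for $j=0$. Both vanish for other $j$. This gives the values of $J_j$. The constant terms are rational because $G\vartheta^d\in\Q(x)$.

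Conversely, let $f\in\cS_N\otimes\CC$ pair to zero with $\bS_N$. Then (\ref{bdry}) holds for some $\Gamma_N$-invariant family of linear forms $\phi_\alpha$. So $\Psi(P)=F_\alpha^P+\phi_\alpha(P)$ is independent of $\alpha$, and $\Psi(P|\gamma)=\Psi(P)\circ\gamma$ for $\gamma\in\Gamma_N$. Put $G(z)=\Psi(P_z)(z)$, where $P_z(w)=(z-w)^d/d!$. Then $G$ has weight $-d$ and $G^{(d+1)}=f$. At each cusp $G$ is a meromorphic Fourier series plus a polynomial, and periodicity forces the polynomial to be constant. Hence $G\in\cG_N\otimes\CC$.
\end{proof}

\subsection{Recurrences}

For $g\in\Q[x]$, define $\cL g$ by $D^{d+1}(g\vartheta^{-d})=f_{\cL g}$. The operator $D^{d+1}$ kills constant terms and preserves orders of poles. So for $g\neq0$, $\cL g$ is a polynomial of degree $\deg g+2d-1$ with $\rho(\cL g)=0$. Also, $\cL$ exchanges even and odd polynomials. Lemma \ref{exact} gives
\begin{equation}\label{rec}
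I_0(\cL g)=(-1)^dd!\,g(1),\qquad I_d(\cL g)=-d!\,g(0),
\end{equation}
and $I_j(\cL g)=0$ for $0<j<d$. For $d=2$ and $g$ a power of $x$, this is the three-term recurrence of \cite{wan}.

\begin{lem}\label{poles}
Every $f\in\cS_8$ equals $f_r+D^{d+1}G$ with $r\in\Q[x]$, $\rho(r)=0$ and $G\in\cG_8$. If $f$ has only odd (only even) powers of $q$, then $r$ may be taken even (odd).
\end{lem}

\begin{proof}
Suppose $f$ has a pole of order $m$ at the cusp where $x=c\in\{0,\pm1\}$. Subtracting a rational multiple of $D^{d+1}((x-c)^{-m}\vartheta^{-d})$ lowers its order, and creates no pole at the other two of these cusps. After finitely many steps the form vanishes at all three. For the last claim, take odd or even parts in $q$.
\end{proof}

\section{Fourier series}\label{fs}

We now need one polynomial on which $\rho$ does not vanish. Define the integers $A_m$ by $\sec u+\tan u=\sum_mA_mu^m/m!$. For even $d$ the next result is, apart from the leading coefficient, a case of \cite[Theorem 1]{wz}.

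\begin{prop}\label{eis}
There is $p_d\in\Q[x]$, of degree $d-1$ and with the parity of $d-1$, whose leading coefficient is $\rho(p_d)=A_{d+1}$, such that
\[
I_0(p_d)=2\,d!\,Z_{d+1}.
\]
For odd $j$, $I_j(p_d)$ is a non-zero rational multiple of $\pi^{d+1}$. For even $j$ with $0<j<d$ it is zero. For even $d$, $I_d(p_d)=(-1)^{d/2+1}I_0(p_d)$.
\end{prop}

\begin{proof}
The Jacobi function $w(u)=\operatorname{cd}(u,x)$ is determined by
\[
w_{uu}=-(1+x^2)w+2x^2w^3,\qquad w(0)=1,\quad w_u(0)=0 .
\]
So for $l\ge1$ its coefficient of $u^{2l}$ is a polynomial in $x^2$ of degree at most $l$, which vanishes at $x^2=1$. The top coefficients are those of the solution $\sec u$ of $w_{uu}=-w+2w^3$. Define $p_d$ by
\[
x(1-x^2)p_d(x)=\begin{cases}-\partial_u^{\,d+1}(xw)\big|_{u=0},& d\text{ odd},\\[2pt] -\partial_u^{\,d}(x^2w^2)\big|_{u=0},& d\text{ even}.\end{cases}
\]
Since $\sec^2u$ is the derivative of $\tan u$, the degree, parity and leading coefficient are as stated.

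Jacobi's Fourier series \cite[\S22.11]{dlmf}, with $\operatorname{cd}u=\operatorname{sn}(u+K)$, read
\begin{align*}
xw&=\frac4\vartheta\sum_{m\text{ odd}}\frac{(-1)^{(m-1)/2}q^m}{1-q^{2m}}\cos\frac{mu}\vartheta,\\
x^2w^2&=1-\frac EK-\frac4{\vartheta^2}\sum_{m\text{ even}}\frac{(-1)^{m/2}mq^m}{1-q^{2m}}\cos\frac{mu}\vartheta,
\end{align*}
where $m>0$. In both cases we get
\[
f_{p_d}=4\sum_{m\equiv d\ (2)}(-1)^{(m-d)/2}\frac{m^{d+1}q^m}{1-q^{2m}} .
\]
The Mellin transform of this form is entire. Computing it termwise for large $\operatorname{Re}s$ and continuing analytically, we find from (\ref{mellin}) that
\[
I_j(p_d)=4\,j!\Bigl(\frac\pi2\Bigr)^{d-j}\lim_{s\to j+1}(1-2^{-s})\zeta(s)\,\xi(s-d-1).
\]
Here $\xi(s)=(-1)^{(d-1)/2}\beta(s)$ for odd $d$, and $\xi(s)=(-1)^{d/2}2^{-s}(2^{1-s}-1)\zeta(s)$ for even $d$. The number $\xi(j-d)$ is rational, and it vanishes exactly when $j$ is even and $j<d$. This settles the cases $j>0$. For $j=0$ the zero cancels the pole of $\zeta$, and the functional equations give $\xi'(-d)=(2/\pi)^dd!\,Z_{d+1}$.
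\end{proof}

\section{Hecke operators}\label{hecke}

In this section we adapt the period arguments of Manin and Shimura \cite{manin,shimura} to $\cS_N$. Put $\Theta=T_{17}-1-17^{d+1}$. Let $f^\flat$ be the part of $f$ with odd powers of $q$, and let $\cS_8^\flat=\{f^\flat:f\in\cS_8\}\subseteq\cS_8$.

\begin{prop}\label{cusp}
Let $0\le j\le d$, and let $\epsilon$ be the sign of $(-1)^j$.
\begin{enumerate}
\item $\cS_N=\Theta\cS_N+D^{d+1}\cG_N$.
\item $J_j(\Theta\cS_N)\subseteq C_d^\epsilon(N)$, with equality for $j\in\{0,1,d-1,d\}$. If $d$ is odd, then $C_d^+(N)=C_d^-(N)$.
\item $J_j(\Theta\cS_8^\flat)=C_d^\epsilon(8)$ for $j\in\{d-1,d\}$.
\item $\dim C_d^\pm(N)\le2\nu_N$.
\end{enumerate}
\end{prop}

\begin{proof}
For $d=1$ there are no cusp forms, so $\bS_N=0$ and $H_N=0$, and the claims follow from (M3). Let $d\ge2$. By Deligne's bound \cite{deligne} and newform theory, the eigenvalues of $T_p$ on $S_{d+2}(\Gamma_N)$ have modulus at most $2p^{(d+1)/2}$ for odd $p$, and at most $2^{(d+1)/2}$ for $p=2$. Hence $\Theta$, and $1-2^{-s}T_2$ for integers $s\ge d$, are invertible on $S_{d+2}(\Gamma_N)$. By (M2) and Lemma \ref{exact} they are invertible on $\bS_N$ and on $H_N$. This proves part (1).

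By (M3) we have $\Theta\sigma_j\in\bS_N^\epsilon$. So $J_j\circ\Theta$ factors through $H_N$ and takes values in $C_d^\epsilon(N)$. Let $j\in\{d-1,d\}$. We claim that
\begin{equation}\label{cyclic}
\bT\,\Theta\sigma_j=\bS_N^\epsilon .
\end{equation}
If not, then by (M2) the annihilator of the left side in $S_{d+2}(\Gamma_N)$ is a non-zero $\bT$-module. It contains an eigenform $f$ for $\bT$, and then $L(f,j+1)=0$. If $j+1>(d+3)/2$, this contradicts the absolute convergence of the Euler product. The remaining cases are $j=d-1$ with $d=2$ or $3$. There the only newform is a multiple of $f_1(z)$ or of $f_x(z/2)$ respectively. These are positive on the imaginary axis, so their $L$-values at $s=d$ are non-zero. Since $L(f,d)$ differs from this value by a non-zero Euler factor at $2$, (\ref{cyclic}) follows.

Thus every $\sigma\in\bS_N^\epsilon$ is $T\Theta\sigma_j$ for some $T\in\bT$, and $\langle\sigma,f\rangle=\langle\sigma_j,\Theta Tf\rangle$ for all $f\in\cS_N$. This gives equality in part (2) for $j=d-1,d$.

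Next consider the Fricke transform $\hat f(z)=(z/i)^{-d-2}f(-1/(Nz))$. It is a bijection of $\cS_N$, because the expansions in $q'$ are rational. It commutes with $\Theta$, and $J_j(\hat f)$ is a fixed non-zero rational multiple of $J_{d-j}(f)$. Therefore $J_j(\Theta\cS_N)=J_{d-j}(\Theta\cS_N)$. For odd $d$, taking $j=0$ and $j=1$ gives $C_d^-(N)\subseteq C_d^+(N)\subseteq C_d^-(N)$. Part (2) now follows for both parities of $d$.

Suppose that $N=8$ or that $d$ is even. Then $z\mapsto z+\frac12$ acts as an involution on $\cS_N$, $H_N$, $\bS_N^\pm$ and $S_{d+2}(\Gamma_N)$, compatibly with the pairings. We have $f^\flat=f-(T_2f)(2z)$, so by (\ref{scale})
\[
J_j(\Theta f^\flat)=J_j\bigl(\Theta(1-2^{-j-1}T_2)f\bigr).
\]
For $j\in\{d-1,d\}$ the operator $1-2^{-j-1}T_2$ is invertible on $H_N$. So $J_j\circ\Theta$ maps the $(-1)$-eigenspace of $H_N$ onto $C_d^\epsilon(N)$, which proves part (3). The cusp forms fixed by the involution are the $f(2z)$ with $f$ of level $N/2$. So the $(-1)$-eigenspace has dimension $\nu_N$ in $S_{d+2}(\Gamma_N)$, dimension $2\nu_N$ in $\bS_N$, and dimension at most $2\nu_N$ in $H_N$. This proves part (4), except for $N=4$ and odd $d$, where simply $\dim H_4\le\dim\bS_4=2\nu_4$.
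\end{proof}

\section{Any number of elliptic integrals}

\subsection{Products of $K$ and $E$}

Here is the extension of Wan's theorem.

\begin{thm}\label{pure}
Let $d\ge1$, $0\le b\le d$ and $n\ge0$. Put $N=4$ for odd $n$, and $N=8$ for even $n$. Then
\begin{equation}\label{main}
\int_0^1x^nK^{d-b}E^b\,\dx-\frac{2\,d!}{A_{d+1}}\,\rho(n,b)\,Z_{d+1}\ \in\ \Q+C_d^+(N).
\end{equation}
For fixed $d$, the following hold as $n$ and $b$ vary.
\begin{enumerate}
\item The odd moments of $K^{d-b}E^b$, and likewise those of $K'^{d-b}E'^b$, span exactly
\[
\begin{cases}\Q+\Q\zeta(d+1)+C_d^+(4),& d\text{ even},\\ \Q+C_d^+(4),& d\text{ odd}.\end{cases}
\]
The dimension is at most $2\lfloor d/4\rfloor+2$ for even $d$, and at most $d$ for odd $d$.
\item All the moments of $K^{d-b}E^b$ span exactly $\Q+\Q Z_{d+1}+C_d^+(8)$, of dimension at most $2\lfloor d/2\rfloor+2$. The same holds for $K'^{d-b}E'^b$, with $\pi^{d+1}$ in place of $Z_{d+1}$ when $d$ is odd.
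\end{enumerate}
\end{thm}

\begin{proof}
Put $r=r_{n,b}-\rho(n,b)p_d/A_{d+1}$. Then $\rho(r)=0$, and $r$ has the parity of $n$. So $f_r\in\cS_8$, and $f_r(z/2)\in\cS_4$ if $n$ is odd. By Lemmas \ref{red} and \ref{exact}, equation (\ref{scale}) and Proposition \ref{cusp},
\begin{equation}\label{split}
\mu_j^{(d)}(n,b)-\frac{\rho(n,b)}{A_{d+1}}I_j(p_d)\in
\begin{cases}\Q+C_d^+(N),& j=0\text{ or }d,\\ C_d(N),&0<j<d.\end{cases}
\end{equation}
With Proposition \ref{eis}, the case $j=0$ is (\ref{main}), and the cases $j=0,d$ place the moments in the stated spaces.

Conversely, let $j=0$ or $d$. The space $I_j(\Q[x])$ contains $I_j(p_d)$, and it contains $I_j(\cL1)=\pm d!$ by (\ref{rec}). By Lemmas \ref{exact} and \ref{poles} it therefore contains $J_j(\cS_8)$, hence $C_d^+(8)$. The same argument applies to odd polynomials and $\cS_4$, since $\cL1$ is odd, and $p_d$ is odd for even $d$. The dimension bounds come from Proposition \ref{cusp} and (\ref{nu}).
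\end{proof}

\begin{remark}
For $d=2$ we have $C_2^+(4)=0$. We recover \cite[Theorem 3]{wan}, with $\frac74\rho(n,b)$ as the coefficient of $\zeta(3)$ in the moment of $K^{2-b}E^b$. For $d=4$ the odd moments need $1$, $\zeta(5)$, and a period and a quasi-period of $\eta(2z)^{12}$. In general the recurrence (\ref{rec}) reduces the odd moments of $K^d$ to $d$ constants. For even $d$, Theorem \ref{pure} removes about half of these.
\end{remark}

\subsection{All products}

Let $W(d,M)$ be the span of the $n$th moments of all products of degree $d$, for $0\le n\le M$. Let $W^{\rm odd}(d)$ be the span of all their odd moments. Put
\[
R_h=\Q\pi^{d+1-h}+\Q\pi^hZ_{d+1-2h}\qquad(0\le h<d/2).
\]

\begin{thm}\label{all}
For all $d\ge1$ and $M\ge0$,
\[
W(d,M)=\sum_{0\le h\le d/2}\pi^h\bigl(\Q+C_{d-2h}(8)\bigr)+\sum_{\substack{0\le h<d/2\\ d-2h\le M+1}}R_h .
\]
The space $W^{\rm odd}(d)$ is the sum of the $\pi^h(\Q+C_{d-2h}(4))$ for $0\le h\le d/2$, together with all the $R_h$ if $d$ is even. Consequently
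\begin{align*}
\dim W(d,M)&\le\begin{cases}\frac12(d+1)(d+2)+\min\bigl(d,\,2\lceil M/2\rceil\bigr),& d\text{ even},\\[2pt]
\frac14(d+1)^2+\min\bigl(d+1,\,2\lfloor M/2\rfloor+2\bigr),& d\text{ odd},\end{cases}\\
\dim W^{\rm odd}(d)&\le\begin{cases}4\lfloor d^2/16\rfloor+\frac32d+1,& d\text{ even},\\[2pt] \frac14(d+1)^2,& d\text{ odd}.\end{cases}
\end{align*}
Moreover, $\Q+C_d(8)$ is spanned by $1$, the integrals
\[
\int_0^1x^{2l}KK'^{d-1}\,\dx\qquad(0\le l<d,\ 2l\ne d-1),
\]
and, when $d$ is even, the integrals $\int_0^1x^{2l}K'^d\,\dx$ with $0\le l<d$.
\end{thm}

\begin{proof}
Let $V$ be the span of the $\mu_j^{(d)}(n,b)$ with $n\le M$. By Lemma \ref{leg}, the formula for $W(d,M)$ follows if we show, for each $d\ge1$, that $V=\Q+C_d(8)$ when $M<d-1$, and $V=\Q+C_d(8)+R_0$ otherwise. The inclusion of $V$ in these spaces is (\ref{split}), since $\rho(n,b)=0$ for $n<d-1$. If $M\ge d-1$, then $V$ contains every $I_j(p_d)$, and so it contains $R_0$.

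We now show that the zeroth moments already give $\Q+C_d(8)$. Let $U$ be the span of the even polynomials
\[
r_{0,b}\quad(0\le b\le d),\qquad \cL\bigl(x^{2l+1}(1-x^2)\bigr)\quad(l\ge0).
\]
Those of the second kind have degree $2d+2+2l$ and are killed by every $I_j$. So $I_j(U)\subseteq V$. By Lemma \ref{red}, $U$ contains a polynomial of each even degree, except perhaps degree $d-1$ when $d\ge3$ is odd. In that case $\rho$ vanishes on $U$, while $\rho(x^{d-1})=1$. In all cases, then, $U$ contains every even $r$ with $\rho(r)=0$. Taking $r=\cL x$ gives $\Q\subseteq V$. Lemmas \ref{exact} and \ref{poles} then give $J_j(\cS_8^\flat)\subseteq V$, so $C_d(8)\subseteq V$ by part (3) of Proposition \ref{cusp}.

For odd moments we must find the span of the $I_j(r)$ over all $j$ and all odd $r$. As in the proof of Theorem \ref{pure}, it is $\Q+C_d(4)$, with $R_0$ added when $d$ is even. Lemma \ref{leg} gives the formula for $W^{\rm odd}(d)$.

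By Proposition \ref{cusp}, $\dim C_d(8)\le2d$ and $\dim C_d(4)\le4\lfloor d/4\rfloor$ for even $d$. Both dimensions are at most $d-1$ for odd $d$. Summing over $h$ gives the bounds.

Finally, let $j\in\{d-1,d\}$. By Lemmas \ref{exact} and \ref{poles} and Proposition \ref{cusp}, $\Q+C_d^\epsilon(8)$ is spanned by $1$ and the $I_j(r)$ with $r$ even and $\rho(r)=0$. The polynomials $\cL x^{2l+1}$ reduce $r$ to degree less than $2d$. For even $d$ the condition $\rho(r)=0$ is automatic. For odd $d\ge3$ only $j=d-1$ is needed. Since $I_{d-1}(p_d)=0$, we may then drop both the condition and the monomial $x^{d-1}$. For $d=1$ the space is $\Q$.
\end{proof}

In the range of the tables studied in \cite{combat,wan}, the bounds for $\dim W(d,M)$ are as follows.

\begin{center}
\begin{tabular}{|c|cccccc|}\hline
 & $M=0$ & $1$ & $2$ & $3$ & $4$ & $\ge5$\\ \hline
$d=1$ & 3&3&3&3&3&3\\
$d=2$ & 6&8&8&8&8&8\\
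$d=3$ & 6&6&8&8&8&8\\
$d=4$ & 15&17&17&19&19&19\\
$d=5$ & 11&11&13&13&15&15\\
$d=6$ & 28&30&30&32&32&34\\ \hline
\end{tabular}
\end{center}

\begin{remark}\label{algo}
Theorem \ref{all} gives an explicit spanning list for $W(d,M)$ whose length is the stated bound. Each step of the reduction is exact linear algebra with polynomials, $q$-expansions or modular symbols. So any moment can be written in terms of that list by a finite computation. A proposed linear relation is proved if its coefficients then cancel.
\end{remark}

\section{Three elliptic integrals}

For $d=3$ the periods and quasi-periods have closed forms. Put
\[
\Omega=\frac{\Gamma(1/4)^8}{\pi^2},\qquad \Omega^*=\frac{\pi^6}{\Gamma(1/4)^8}.
\]
Zhou \cite{zhou} proved that the Legendre functions satisfy
\[
\int_{-1}^1P_\nu(u)^2P_\nu(-u)\,\dd u=\frac{1+2\cos\pi\nu}{3}\,
\frac{\pi\,\Gamma(\frac{\nu+1}2)\,\Gamma(\frac{3\nu+2}2)}{\Gamma(\frac{1-\nu}2)^2\,\Gamma(\frac{\nu+2}2)^3\,\Gamma(\frac{3\nu+3}2)} .
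\]
At $u=1-2x^2$ we have $P_{-1/2}(u)=\frac2\pi K$ and $P_{1/2}(u)=\frac2\pi(2E-K)$. So his formula contains
\begin{equation}\label{zh}
\int_0^1xK^2K'\,\dx=\frac{\Omega}{768},\qquad
\int_0^1x(2E-K)^2(2E'-K')\,\dx=\frac{16}5\Omega^* .
\end{equation}

\begin{thm}\label{cubic}
The moments of the products of degree three span the same space as
\[
1,\quad\pi,\quad\pi^3,\quad\pi^4,\quad\pi\beta(2),\quad\beta(4),\quad\Omega,\quad\Omega^*.
\]
The span of the odd moments has basis $1,\pi,\Omega,\Omega^*$. Every odd moment of a product of degree three is transcendental.
\end{thm}

\begin{proof}
We use Chudnovsky's theorem that $\pi$ and $\Gamma(1/4)$ are algebraically independent \cite{chud}. Up to a factor $\pm3$, the integrands in (\ref{zh}) are the coefficients of $t$ in $xX^3$ and $x(2Y-X)^3$. So $\Omega,\Omega^*\in C_3(4)$ by (\ref{split}). By Proposition \ref{cusp}, $C_3(4)\subseteq C_3(8)$ and $\dim C_3(8)\le2$. Hence both spaces equal $\Q\Omega+\Q\Omega^*$, and Theorem \ref{all} gives the first two claims.

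An odd moment with one or two complementary factors lies in $\Q\pi+\Q\Omega+\Q\Omega^*$, by Lemma \ref{leg} and (\ref{split}). It is positive, hence transcendental.

The remaining integrands are the coefficient of $t^0$ in $x^nX^{3-b}Y^b$ and that of $t^3$ in $x^nX^{3-b}(X-Y)^b$. By Lemma \ref{red}, each of these two expressions has the same integral as $rX^3$ for some odd $r$. Their coefficients of $t$ are positive, since $K>E$ and $K'>E'$. So $I_1(r)\ne0$, and by Lemma \ref{exact} the class of $f_r(z/2)$ in $H_4$ is non-zero. Write $f_r(z/2)=\Theta f+D^4G$, so that $f$ is also non-zero in $H_4$. For $j=0,3$ the map $J_j\circ\Theta\colon H_4\to C_3(4)$ is onto, and $\dim H_4\le2$, so it is injective. Hence $I_j(r)$ is a rational number plus a non-zero element of $\Q\Omega+\Q\Omega^*$.
\end{proof}

\begin{remark}
The two moments of $K^3$ that follow those in (\ref{k3}) are
\[
\int_0^1x^2K^3\,\dx=\frac{12}5\beta(4)+\frac{3\Omega}{6400},\qquad
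\int_0^1x^3K^3\,\dx=\frac65+\frac{\Omega}{1280}-\frac{48}5\Omega^* .
\]
The first is Proposition \ref{eis} with $p_3=5x^2-1$. For the second, let $r=2x^3-x$. Differentiating $x^2Y^3$, $(1-x^2)(X-Y)^3$ and $x^2(1-x^2)X^3$ gives
\[
5\int_0^1x(2Y-X)^3\,\dx=4(1-t^3)-\int_0^1rX^3\,\dx,
\]
so $I_1(r)=16\Omega^*$ by (\ref{zh}).

Now consider $\Lambda=J_3-\frac65J_1$ on the forms $f(2z)$ with $f\in\cS_4$. It kills the cusp form $f_x$, so $\Lambda\circ\Theta=0$ by (M2). We have $T_3D^4G=D^4(81T_3G)$ and $c_\infty(81T_3G)=80c_\infty(G)$. Hence $\Lambda\circ T_3=80\Lambda$, by Lemma \ref{exact} and part (1) of Proposition \ref{cusp}. On the other hand, $T_3$ kills $f_x$, and so it kills $H_4$. Comparing poles and first coefficients gives $T_3f_r=32D^4\vartheta^{-3}$. Therefore $\Lambda(f_r)=-\frac{12}5$. Finally, $x\mapsto x'$ gives $I_0(r)=-I_3(r)=\frac{12}5-\frac{96}5\Omega^*$.
\end{remark}

\section{Sharpness and conclusion}\label{last}

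It remains to ask whether the moments satisfy any further linear relations. We use the period conjecture of Grothendieck and Kontsevich--Zagier \cite{kz} in the form of \cite[Chapter 13]{hms}: evaluation is injective on the algebra of formal periods of motives over $\Qb$.

That algebra is the coordinate ring of a torsor under the motivic Galois group $\mathbf G$. So the conjecture makes $\mathbf G$ act on the $\Qb$-algebra of periods, in such a way that $\sigma\mapsto\int_\sigma\omega$ is equivariant for every de Rham class $\omega$. Submodules and isomorphisms of $\mathbf G$-modules respect Hodge types. They also respect the $2$-adic action of a sufficiently small open subgroup of $\operatorname{Gal}(\Qb/\Q)$.

\begin{thm}\label{sharp}
If the period conjecture holds, then every dimension bound in Theorems \ref{pure} and \ref{all} is an equality, even for the spans over $\Qb$. In that case the procedure of Remark \ref{algo} proves every rational linear relation among the moments of a given degree.
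\end{thm}

\begin{proof}
All modules are taken over $\Qb$. We treat the cusp forms first. By \cite{deligne,scholl} (see \cite{ks} for the de Rham side), $\bS_N$ and $H_N\otimes\Qb$ are the Betti homology and de Rham cohomology of a motive on which the Hecke operators act. Its Hodge types are $(d+1,0)$ and $(0,d+1)$, and its perfect period pairing is $(2\pi i)^{d+1}\langle\ ,\ \rangle$. So $\Qb\,C_d(N)$ is a $\mathbf G$-module with these Hodge types. Each of the $\nu_N$ newforms $g$ gives a two-dimensional summand $V_g$ of $\bS_N\otimes\Qb$, dual to the Galois representation of $g$.

Suppose $g$ has no complex multiplication. Its Galois representation is irreducible on every open subgroup \cite{ribet}, so $V_g$ is irreducible. Its two de Rham classes give independent maps $V_g\to\Qb\,C_d(N)$, so $V_g$ occurs at least twice in that module. If $V_g\cong V_{g'}$, then by Schur's lemma $g'$ is the twist of $g$ by a Dirichlet character $\psi$.

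Any character $\psi$ that twists one of our newforms into another, or into itself, is unramified outside $2$. It is also quadratic, since the two determinants agree. The twist of $g$ has level $\operatorname{cond}(\psi)\operatorname{cond}(\chi_{-4}^d\psi)$ whenever this number exceeds the level of $g$ (\cite{al}, \cite[\S11]{best}). The number is $64$ if $\psi$ has conductor $8$, and $16$ if $\psi=\chi_{-4}$ and $d$ is even.

For even $d$, then, no $g$ has complex multiplication, and the $V_g$ are pairwise non-isomorphic. So $\dim\Qb\,C_d(N)\ge4\nu_N$. For odd $d$, at most two newforms without complex multiplication share the same $V_g$. A newform with complex multiplication comes from a Hecke character of $\Q(i)$ of conductor dividing $1+i$, so there is at most one. Its $V_g$ is either irreducible or has two factors of different Hodge types, and it contributes at least two further dimensions. So $\dim\Qb\,C_d(N)\ge2\nu_N$. In both cases the bounds of Proposition \ref{cusp} are attained.

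Next, the polylogarithm motive at $i$ (see \cite{dg}) yields an extension of $\Q(-d-1)$ by $\Q(0)$ with periods $1$, $(2\pi i)^{d+1}$ and
\[
\operatorname{Li}_{d+1}(i)=-2^{-d-1}(1-2^{-d})\zeta(d+1)+i\beta(d+1).
\]
These span $L_d=\Qb+\Qb\pi^{d+1}+\Qb Z_{d+1}$. The real and imaginary parts of $\operatorname{Li}_{d+1}(i)$ are both non-zero. So this number is not in $(2\pi i)^{d+1}\Q$, and the extension does not split as a mixed Hodge structure. If $L_d$ had dimension two, it would be a sum of two characters of $\mathbf G$. The Betti homology of the extension embeds in $L_d\oplus L_d$, and so would split. Hence $\dim L_d=3$.

Put $L_0=\Qb$. The composition factors of $\pi^h\Qb\,C_{d-2h}(N)$ have Hodge types among $(h,d+1-h)$ and $(d+1-h,h)$. Those of $\pi^hL_{d-2h}$ have types among $(h,h)$ and $(d+1-h,d+1-h)$. As $h$ runs over $0\le h\le d/2$, no two of these modules share a type. Their sum is therefore direct, and the theorem follows.
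\end{proof}

We have not removed the hypothesis from Theorem \ref{sharp}. For $W^{\rm odd}(3)$ it is unnecessary, by Theorem \ref{cubic}. But already
\[
W^{\rm odd}(2)=\Q+\Q\pi+\Q\pi^3+\Q\zeta(3),
\]
so an unconditional proof would include the irrationality of $\zeta(3)/\pi^3$, which is recorded as open in \cite{lai}. In higher degrees it would include the irrationality of every odd zeta value.

\end{document}
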